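\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Error bounds for physically realizable model and controller reduction of linear quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reduced model of a linear quantum system describes a device only if it preserves the commutation relations. A priori error bounds for such models have been available for a special class, the quasi-balanceable systems. We remove this restriction. A complex choice of weights in the filter Riccati equation makes the commutation matrix the imaginary part of the filter Gramian. Balancing and truncation then turn any stabilizable and detectable quantum system into one with $r$ modes, without additional noise inputs. The error in the normalized coprime factors is at most $2\sqrt2$ times the sum of their Hankel singular values from index $r+1$ on, and this index is optimal. For stable systems we obtain two $\mathcal H_\infty$ bounds. The second compares the best physically realizable model with the best unconstrained model of the same state dimension, and its quadratic dependence on the gain is optimal. We also give a closed loop guarantee for reduced coherent controllers.
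\end{abstract}

\section{Introduction}

Networks of optical cavities, parametric amplifiers and mechanical oscillators are described by linear quantum stochastic differential equations, see \cite{JNP08,NY17}. The coefficients of these equations are not arbitrary. The evolution has to preserve the canonical commutation relations, and this leads to quadratic matrix identities known as \emph{physical realizability}. The constraint is especially important in coherent feedback control, where the controller is itself a quantum system and each of its modes has to be built.

For classical systems, balanced truncation preserves stability and has an error of at most twice the sum of the discarded Hankel singular values \cite{Enn84,Glo84}. Its LQG variant has the same bound for normalized coprime factors and also covers unstable systems \cite{Mey90,MG90}. In general, neither method preserves physical realizability.

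The closest earlier work is due to Nurdin \cite{Nur14}. He showed that discarding modes after a symplectic change of coordinates preserves physical realizability, and he proved an a priori bound for \emph{quasi-balanceable} systems. For these, a single symplectic transformation diagonalizes both Gramians, with equal entries for the two quadratures of each mode. The class contains the stable completely passive systems, but it is defined by a commutation condition on the Gramians and is not generic, see also \cite{TN15}. Other approaches use singular perturbations \cite{Pet13}, tangential interpolation \cite{TN17} or $\mathcal H_2$ criteria \cite{BZ26,WXZP24}. The error bound in \cite{TN17} depends on the chosen projection. As far as we know, it has remained open whether a general linear quantum system has physically realizable reduced models with an a priori bound in terms of Hankel singular values. One can make any linear model realizable by adding noise inputs \cite{JNP08,VP17}, but this changes the device and its output noise.

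We solve this problem with an idea that Breiten, Morandin and Schulze \cite{BMS20} used for port-Hamiltonian systems. They modify the weight in the filter Riccati equation so that its solution becomes the inverse of the Hamiltonian matrix. Plain truncation then preserves the structure, and a coprime factor bound remains valid. In our setting the structure is carried by a skew-symmetric matrix, which cannot be a Gramian. It can, however, be the imaginary part of one. We truncate the resulting complex system, and each retained complex state becomes one quantum mode.

Let $G$ be the transfer function, $K$ its normalized left coprime factorization, and $\sigma_i(\cdot)$ the Hankel singular values. Our reduced model has at most $r$ modes, the same inputs, outputs and feedthrough, and satisfies
\begin{equation}\label{eq:main1}
 \|K-\wh K\|_\infty\le 2\sqrt2\sum_{i>r}\sigma_i(K).
\end{equation}
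Since $r$ modes provide $2r$ states, one might expect the sum to start at $2r+1$. We show that it cannot even start at $r+2$. Now let the system be asymptotically stable with gain $\gamma=\|G\|_\infty$. Write $e_r^{\rm q}$ for the best $\mathcal H_\infty$ error of a stable physically realizable model with at most $r$ modes, and $e_k$ for the best error of an arbitrary stable model with at most $k$ states, both with the feedthrough of $G$. We prove
\begin{equation}\label{eq:main2}
 e_r^{\rm q}\le 6\sqrt2\,(1+\gamma^2)\sum_{i>r}\sigma_i(G),
 \qquad
 e_r^{\rm q}\le 80\,r\gamma^2\,e_{2r}\quad(r\ge1).
\end{equation}
In the second estimate $\gamma^2$ cannot be replaced by any function of smaller order. In particular, the classical bound $2\sum_{i>2r}\sigma_i(G)$ cannot be achieved for general quantum systems by any method.

Section~\ref{sec:pre} collects the facts we use. Section~\ref{sec:lqg} introduces the complex weights and the reduction method. Section~\ref{sec:err} proves \eqref{eq:main1} and treats controllers, and Section~\ref{sec:bt} proves \eqref{eq:main2}. The two examples in Section~\ref{sec:ex} show that the method extends that of \cite{Nur14} for passive systems and establish the optimality statements. Appendix~\ref{app} contains a genericity argument.

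\section{Preliminaries}\label{sec:pre}

A rational matrix function $F$ is called \emph{stable} if it is proper and has no poles in the closed right half plane. We write $F^\sim(s)=F(-\bar s)^*$ and $\|F\|_\infty=\sup_{\omega\in\R}\|F(i\omega)\|_2$.

\subsection{Linear quantum systems}

Let $J_k=\left[\begin{smallmatrix}0&I_k\\-I_k&0\end{smallmatrix}\right]$. A system with $n$ modes, $m$ input fields and $p$ output fields, $1\le p\le m$, has the form
\begin{equation}\label{eq:sys}
 \mathrm dx=Ax\,\mathrm dt+B\,\mathrm du,\qquad \mathrm dy=Cx\,\mathrm dt+D\,\mathrm du,
\end{equation}
with real matrices $A\in\R^{2n\times2n}$, $B\in\R^{2n\times2m}$, $C\in\R^{2p\times2n}$ and $D\in\R^{2p\times2m}$. It is \emph{physically realizable} if
\begin{equation}\label{eq:PR}
 A\Theta+\Theta A^\top+BJ_mB^\top=0,\qquad
 \Theta C^\top+BJ_mD^\top=0,\qquad DJ_mD^\top=J_p
\end{equation}
holds with $\Theta=J_n$, see \cite{JNP08,Nur14}. These identities are all that we need from quantum mechanics. Any invertible skew-symmetric $\Theta$ can be turned into $J_n$ by a change of state coordinates. We allow $n=0$, which is a static device.

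Throughout, \eqref{eq:sys} is physically realizable, $(A,B)$ is stabilizable and $(A,C)$ is detectable. Its transfer function is $G(s)=D+C(sI-A)^{-1}B$. Note that $\|D\|_2\ge1$ by the last identity in \eqref{eq:PR}.

If $A\Gamma+\Gamma A^\top+S=0$, then
\begin{equation}\label{eq:split}
 (sI-A)^{-1}S(-sI-A^\top)^{-1}=(sI-A)^{-1}\Gamma+\Gamma(-sI-A^\top)^{-1}.
\end{equation}
Hence the first and the last identity in \eqref{eq:PR}, with any skew-symmetric $\Theta$, give
\begin{equation}\label{eq:freq}
 GJ_mG^\sim-J_p=\Phi-\Phi^\sim,\qquad
 \Phi(s)=C(sI-A)^{-1}(\Theta C^\top+BJ_mD^\top).
\end{equation}
In particular, physical realizability implies $GJ_mG^\sim=J_p$.

\subsection{Balanced truncation and coprime factors}\label{sec:btfacts}

Let $F$ have a real or complex realization $(A_F,B_F,C_F,D_F)$ with $A_F$ Hurwitz. Factor its controllability Gramian as $X=UU^*$ and its observability Gramian as $YY^*$, and take a singular value decomposition $Y^*U=Z\Sigma\Xi^*$. The diagonal entries of $\Sigma$ are the Hankel singular values $\sigma_1(F)\ge\sigma_2(F)\ge\dots$, which we continue by zeros.

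Suppose that $r=0$ or $\sigma_r(F)>\sigma_{r+1}(F)$. Let $Z_1,\Xi_1$ consist of the first $r$ columns of $Z,\Xi$, and let $\Sigma_1$ be the leading $r\times r$ block of $\Sigma$. The matrices
\begin{equation}\label{eq:WT}
 W=YZ_1\Sigma_1^{-1},\quad T=U\Xi_1\qquad\text{satisfy}\qquad W^*T=I_r,\quad XW=T.
\end{equation}
Up to a diagonal scaling of the state, $(W^*A_FT,W^*B_F,C_FT,D_F)$ is the balanced truncation of $F$. Its state matrix is Hurwitz, and the $\mathcal H_\infty$ error is at most twice the sum of the distinct discarded singular values \cite{Enn84,Glo84,ZDG96}. Minimality of the given realization is not needed \cite{TP87}. The complex case follows from the real one by separating real and imaginary parts, which doubles all multiplicities.

If $\sigma_r(F)=\sigma_{r+1}(F)$, we lower $r$ until the inequality is strict or $r=0$. This does not change the set of discarded values. For every $r$ we thus obtain a model $\wh F$ of order at most $r$ with
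\begin{equation}\label{eq:bt}
 \|F-\wh F\|_\infty\le2\sum_{i>r}\sigma_i(F).
\end{equation}

Next, let $R=I+DD^\top$. For any $L\in\R^{2n\times2p}$ we define
\begin{equation}\label{eq:inj}
 \cA=A-LC,\quad \cB=\begin{bmatrix}B-LD&L\end{bmatrix},\quad
 \cC=R^{-1/2}C,\quad \cD=R^{-1/2}\begin{bmatrix}D&-I\end{bmatrix}.
\end{equation}
The transfer function of $(\cA,\cB,\cC,\cD)$ is $K=[\,N\ \ {-M}\,]$, where
\[
 M=R^{-1/2}\big(I-C(sI-\cA)^{-1}L\big),\qquad N=MG,\qquad
 \det M=\frac{\det(sI-A)}{\det R^{1/2}\,\det(sI-\cA)}.
\]
The filter Riccati equation
\begin{equation}\label{eq:fare}
 AP+PA^\top+BB^\top-LRL^\top=0,\qquad L=(PC^\top+BD^\top)R^{-1},
\end{equation}
has a unique symmetric solution $P$ for which $\cA$ is Hurwitz. With this gain, $K$ is the \emph{normalized left coprime factorization} of $G$, which means that $KK^\sim=I$ and that $K$ has a stable right inverse \cite{MG90,ZDG96}. Substitution shows that
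\begin{equation}\label{eq:norm}
 \cA P+P\cA^\top+\cB\cB^\top=0,\qquad P\cC^\top+\cB\cD^\top=0,\qquad \cD\cD^\top=I.
\end{equation}
Conversely, \eqref{eq:norm} implies $KK^\sim=I$ by \eqref{eq:split}. We denote the observability Gramian of $(\cA,\cC)$ by $\cQ$.

\section{Physically realizable LQG balancing}\label{sec:lqg}

We first express physical realizability in terms of the matrices \eqref{eq:inj}. Put $\cJ=\diag(J_m,-J_p)$.

\begin{lemma}\label{lem:inj}
Let $(A,B,C,D)$ be any real quadruple with $DJ_mD^\top=J_p$, let $\Theta$ be skew-symmetric, and let $L$ in \eqref{eq:inj} be arbitrary. Then $\cD\cJ\cD^\top=0$, and \eqref{eq:PR} is equivalent to
\begin{equation}\label{eq:PRK}
 \cA\Theta+\Theta\cA^\top+\cB\cJ\cB^\top=0,\qquad \Theta\cC^\top+\cB\cJ\cD^\top=0.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is immediate. Let $\Lambda_1,\Lambda_2$ be the left-hand sides of the first two identities in \eqref{eq:PR}. Expanding and using $DJ_mD^\top=J_p$, we find that the left-hand sides in \eqref{eq:PRK} are $\Lambda_1+L\Lambda_2^\top-\Lambda_2L^\top$ and $\Lambda_2R^{-1/2}$.
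\end{proof}

Equation \eqref{eq:fare} uses identity matrices as weights for the input and for the measurement. We replace them by the positive semidefinite matrices $I+iJ_m$ and $I-iJ_p$. Since $D(I+iJ_m)D^\top+(I-iJ_p)=R$, the modified equation reads
\begin{equation}\label{eq:mod}
 AX+XA^\top+B(I+iJ_m)B^\top-LRL^*=0,\qquad
 L=\big(XC^\top+B(I+iJ_m)D^\top\big)R^{-1}.
\end{equation}
To factor the weights, let
\[
 V_k=\begin{bmatrix}I_k\\-iI_k\end{bmatrix},\qquad V=\diag(V_m,\overline{V}_p).
\]
Then $V_kV_k^*=I+iJ_k$ and $VV^*=I+i\cJ$. Moreover, $V^*V=2I$ and $V^\top V=0$, and the same two relations hold for $V_k$.

\begin{theorem}\label{thm:gram}
Let $P$ and $L$ be given by \eqref{eq:fare}. Then $X=P+iJ_n$ solves \eqref{eq:mod} with the same gain $L$, and
\begin{equation}\label{eq:X}
 \cA X+X\cA^\top+\cB VV^*\cB^\top=0,\qquad
 X\cC^\top+\cB VV^*\cD^\top=0.
\end{equation}
In particular, $X$ is the controllability Gramian of the realization $(\cA,\cB V,\cC,\cD V)$ of $F:=KV$.
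\end{theorem}

\begin{proof}
The real parts of \eqref{eq:mod} are \eqref{eq:fare}, and the imaginary parts vanish by \eqref{eq:PR}. The real parts of \eqref{eq:X} are the first two identities in \eqref{eq:norm}, and the imaginary parts are \eqref{eq:PRK} with $\Theta=J_n$.
\end{proof}

\begin{remark}
The inequality $P+iJ_n\succeq0$ has the familiar form of the uncertainty relation for a covariance matrix. Here $X$ takes the role that the inverse Hamiltonian matrix has in \cite{BMS20}, since it is both a Gramian and the certificate of the structure. Theorem~\ref{thm:gram} implies $FF^\sim=I$. Thus $F$ is the transfer function of a passive system, although $G$ may amplify, squeeze or be unstable.
\end{remark}

\subsection{Structure-preserving truncation}

We balance $X$ against $\cQ$. The associated characteristic values are
\[
 \theta_i=\sqrt{\lambda_i(X\cQ)}=\sigma_i(F).
\]
The truncated complex system is converted into a real one, and the output injection is then reversed.

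\begin{algorithm}[Physically realizable LQG balanced truncation]\label{alg}\normalfont
The input is the system \eqref{eq:sys} and a number of modes $r$.
\begin{enumerate}
\item Solve \eqref{eq:fare}, form \eqref{eq:inj}, and compute $X=P+iJ_n$ and $\cQ$.
\item Compute $W$ and $T$ from $X$ and $\cQ$ as in \eqref{eq:WT}, lowering $r$ if $\theta_r=\theta_{r+1}$. Set
\[
 A_{\rm c}=W^*\cA T,\qquad B_{\rm c}=W^*\cB V,\qquad C_{\rm c}=\cC T.
\]
\item Form the real matrices
\[
 \wh\cA=\operatorname{Re}(V_rA_{\rm c}V_r^*),\qquad
 \wh\cB=\operatorname{Re}(V_rB_{\rm c}V^*),\qquad
 \wh\cC=\operatorname{Re}(C_{\rm c}V_r^*).
\]
\item Write $\wh\cB=[\,\wh B_0\ \ \wh L\,]$ with $\wh L\in\R^{2r\times2p}$. Return $(\wh A,\wh B,\wh C,D)$, where
\[
 \wh C=R^{1/2}\wh\cC,\qquad \wh A=\wh\cA+\wh L\wh C,\qquad \wh B=\wh B_0+\wh LD.
\]
\end{enumerate}
\end{algorithm}

The main cost is one Riccati equation, one Lyapunov equation and one singular value decomposition of size $2n$. Let $\wh G$, $\wh K=[\,\wh N\ \ {-\wh M}\,]$ and $\wh F$ be the transfer functions of $(\wh A,\wh B,\wh C,D)$, $(\wh\cA,\wh\cB,\wh\cC,\cD)$ and $(A_{\rm c},B_{\rm c},C_{\rm c},\cD V)$.

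\begin{theorem}\label{thm:struct}
Algorithm~\ref{alg} returns a physically realizable system with at most $r$ modes. The matrix $\wh\cA$ is Hurwitz, and
\[
 \wh G=\wh M^{-1}\wh N,\qquad \wh K\wh K^\sim=I,\qquad \wh KV=\wh F.
\]
\end{theorem}

\begin{proof}
Multiply both identities in \eqref{eq:X} by $W^*$ from the left, and the first one also by $W$ from the right. Since $XW=T$, this gives
\begin{equation}\label{eq:red}
 A_{\rm c}+A_{\rm c}^*+B_{\rm c}B_{\rm c}^*=0,\qquad C_{\rm c}^*+B_{\rm c}(\cD V)^*=0.
\end{equation}
The relations $V^*V=2I$ and $V^\top V=0$, together with those for $V_r$, yield
\[
 \wh\cA V_r=V_rA_{\rm c},\qquad \wh\cB V=V_rB_{\rm c},\qquad \wh\cC V_r=C_{\rm c}.
\]
Hence $\wh KV=\wh F$. Moreover, $[\,V_r\ \ \overline V_r\,]$ transforms $\wh\cA$ into $\diag(A_{\rm c},\overline A_{\rm c})$, which is Hurwitz by Section~\ref{sec:btfacts}.

Let $\wh X=V_rV_r^*=I+iJ_r$. From \eqref{eq:red} we obtain
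\begin{align*}
 \wh\cA\wh X+\wh X\wh\cA^\top+\wh\cB VV^*\wh\cB^\top
  &=V_r(A_{\rm c}+A_{\rm c}^*+B_{\rm c}B_{\rm c}^*)V_r^*=0,\\
 \wh X\wh\cC^\top+\wh\cB VV^*\cD^\top&=V_r\big(C_{\rm c}^*+B_{\rm c}(\cD V)^*\big)=0.
\end{align*}
The real parts give \eqref{eq:norm} with $P=I$, so $\wh K\wh K^\sim=I$. The imaginary parts give \eqref{eq:PRK} with $\Theta=J_r$. By step~4, $(\wh\cA,\wh\cB,\wh\cC,\cD)$ arises from $(\wh A,\wh B,\wh C,D)$ through \eqref{eq:inj} with the gain $\wh L$. Thus $\wh G=\wh M^{-1}\wh N$, and Lemma~\ref{lem:inj} shows physical realizability.
\end{proof}

\begin{remark}
That truncation preserves the property $FF^\sim=I$ is known. It underlies both \cite{Mey90} and the passive case of \cite{Nur14}. The new step is to apply this fact to $KV$, for which it yields normalization and physical realizability together. No compatibility between the Gramians and $J_n$ is required, because $J_n$ is already part of $X$.
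\end{remark}

\section{An error bound for reduced-order models and controllers}\label{sec:err}

\subsection{The error in the coprime factors}

The truncation controls only $KV$, which has half as many columns as $K$. The other half is determined by complex conjugation.

\begin{theorem}\label{thm:err}
The model returned by Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:err}
 \|K-\wh K\|_\infty\le\delta_r:=2\sum_{i>r}\theta_i\le2\sqrt2\sum_{i>r}\sigma_i(K).
\end{equation}
\end{theorem}

\begin{proof}
Let $E=K-\wh K$. By Theorem~\ref{thm:struct} and \eqref{eq:bt}, we have $\|EV\|_\infty=\|F-\wh F\|_\infty\le\delta_r$. Since $E$ has real coefficients, $E(i\omega)\overline V$ is the complex conjugate of $E(-i\omega)V$. From $VV^*+\overline V\,\overline V^*=2I$ we therefore get
\[
 \|E(i\omega)\|_2^2\le\tfrac12\big(\|E(i\omega)V\|_2^2+\|E(-i\omega)V\|_2^2\big)\le\delta_r^2.
\]
Finally, $\overline X\succeq0$ gives $X\preceq X+\overline X=2P$. Hence $\theta_i^2\le2\lambda_i(P\cQ)=2\sigma_i(K)^2$.
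\end{proof}

\begin{remark}
If $H$ is a stable right inverse of $K$ and $\delta_r\|H\|_\infty<1$, then $\wh KH$ has a stable inverse, so $\wh K$ is again a normalized coprime factorization. In this case $\delta_r$ also bounds the gap between $G^\top$ and $\wh G^\top$, which is the larger of $\inf_\Pi\|K-\Pi\wh K\|_\infty$ and $\inf_\Pi\|\wh K-\Pi K\|_\infty$ over stable $\Pi$.
\end{remark}

\subsection{Coherent controllers}

Let \eqref{eq:sys} be a controller in a well-posed linear feedback network with external input $w$ and performance output $z$. Assume that the closed loop state matrix is Hurwitz. The controller itself may be unstable. With $v=(u,y)$, we introduce a test signal $e$ by replacing the controller equations with
\begin{equation}\label{eq:test}
 \dot\xi=\cA\xi+\cB v,\qquad \cC\xi+\cD v=e.
\end{equation}
For $e=0$ these equations describe the original controller. The resulting transfer functions $T_{zw},T_{ze},T_{vw},T_{ve}$ are therefore stable. The usual small gain argument for coprime factors \cite{MG90,ZDG96} now produces a controller that is physically realizable.

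\begin{corollary}\label{cor:ctrl}
If $\delta_r\|T_{ve}\|_\infty<1$, then the controller returned by Algorithm~\ref{alg} gives a Hurwitz closed loop state matrix. The new closed loop transfer function satisfies
\[
 \|T_{zw}-\wh T_{zw}\|_\infty\le
 \frac{\delta_r\|T_{ze}\|_\infty\|T_{vw}\|_\infty}{1-\delta_r\|T_{ve}\|_\infty}.
\]
\end{corollary}

\begin{proof}
Close the test loop by $e=Ev$, where $E=K-\wh K$ is realized as
\[
 \dot\xi_1=\cA\xi_1+\cB v,\qquad \dot\xi_2=\wh\cA\xi_2+\wh\cB v,\qquad e=\cC\xi_1-\wh\cC\xi_2.
\]
By the small gain theorem the enlarged system is asymptotically stable, and its transfer function is $T_{zw}+T_{ze}E(I-T_{ve}E)^{-1}T_{vw}$. On the invariant subspace $\xi_1=\xi$, equation \eqref{eq:test} becomes $\wh\cC\xi_2+\cD v=0$, which describes the reduced controller. Thus every trajectory of the reduced loop extends to a trajectory of the enlarged system, and both claims follow.
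\end{proof}

\section{Consequences for $\mathcal H_\infty$ approximation}\label{sec:bt}

In this section $A$ is Hurwitz, and we write
\[
 \gamma=\|G\|_\infty\ge1,\qquad \kappa=\sqrt{1+\gamma^2},\qquad \nu=\sum_i\sigma_i(G).
\]
The numbers $e_r^{\rm q}$ and $e_k$ are the infima described before \eqref{eq:main2}, taken over real models with a Hurwitz state matrix and feedthrough $D$. The static model $D$ shows that $e_r^{\rm q}\le2\gamma$.

\subsection{A bound in terms of the Hankel singular values}

\begin{corollary}\label{cor:hinf}
We have $\theta_i\le\sqrt2\,\sigma_i(G)$ for all $i$. If $\kappa\delta_r<1$, then the matrix $\wh A$ from Algorithm~\ref{alg} is Hurwitz and
\[
 \|G-\wh G\|_\infty\le\frac{\kappa^2\delta_r}{1-\kappa\delta_r}.
\]
Without any smallness assumption, $e_r^{\rm q}\le3\kappa^2\delta_r\le6\sqrt2\,\kappa^2\sum_{i>r}\sigma_i(G)$.
\end{corollary}

\begin{proof}
Let $P_0$ and $Q_0$ be the controllability and observability Gramians of \eqref{eq:sys}. By \eqref{eq:fare},
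\[
 A(P_0-P)+(P_0-P)A^\top+LRL^\top=0,
\]
so $P\preceq P_0$. We also have $\cC(sI-\cA)^{-1}=M(s)C(sI-A)^{-1}$ and $\|M\|_\infty\le1$. Parseval's identity gives $\cQ\preceq Q_0$. Thus $\sigma_i(K)\le\sigma_i(G)$, and the first claim follows from $\theta_i\le\sqrt2\,\sigma_i(K)$.

The function $M^{-1}$ is stable. From $KK^\sim=I$ we get $M^{-1}(M^{-1})^\sim=I+GG^\sim$, so $\|M^{-1}\|_\infty=\kappa$. If $\kappa\delta_r<1$, then $\wh M$ has a stable inverse of norm at most $\kappa/(1-\kappa\delta_r)$. The determinant formula for $\wh M$ shows that $\wh A$ is Hurwitz. The error bound follows from
\[
 G-\wh G=\wh M^{-1}(K-\wh K)\begin{bmatrix}I\\G\end{bmatrix}.
\]
For the last claim, use this bound if $\kappa\delta_r\le2/3$. Otherwise $e_r^{\rm q}\le2\gamma<3\kappa^2\delta_r$.
\end{proof}

\subsection{Comparison with standard balanced truncation}

Corollary~\ref{cor:hinf} uses $2r$ states to account for $r$ singular values. If these decay quickly, it is better to start from an unconstrained model with $2r$ states and to repair it by an output injection. We find the injection by the classical fixed point argument for factorizations near the identity \cite{CG81}, carried out in the nuclear norm of the Hankel operator. Riccati equations with skew-symmetric unknowns were used for a related realizability question in \cite{VP17}.

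For a proper rational function $f$ without poles on the imaginary axis, let $[f]_+$ be its stable strictly proper part. Put $\|f\|_{\rm N}=\sum_i\sigma_i([f]_+)$. The $\sigma_i([f]_+)$ are the singular values of the Hankel operator, which multiplies a past input by $f$ and keeps the future part of the result. Each of them is at most $\|f\|_\infty$. We use two estimates:
\begin{equation}\label{eq:nuc}
 \|[f]_+\|_\infty\le2\|f\|_{\rm N},\qquad
 \|fh^\sim\|_{\rm N}\le\|f\|_{\rm N}\|h\|_\infty\quad\text{for stable }h.
\end{equation}
The first is \eqref{eq:bt} with $r=0$. The second holds because multiplication by $h^\sim$ maps past inputs to past inputs.

\begin{theorem}\label{thm:same}
Let $r\ge1$. Let $\wt G$ be a stable real rational function of McMillan degree at most $2r$ with $\wt G(\infty)=D$ and
\[
 \|G-\wt G\|_\infty<\varepsilon\le\frac1{40r\gamma}.
\]
Then there is an asymptotically stable, physically realizable system with at most $r$ modes and feedthrough $D$ whose transfer function $\wh G$ satisfies
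\begin{equation}\label{eq:same}
 \|G-\wh G\|_\infty\le\min\{42r\gamma^2,\ 10\gamma(\gamma+2\nu)\}\,\varepsilon.
\end{equation}
Consequently, for every $r\ge1$,
\[
 e_r^{\rm q}\le80r\gamma^2e_{2r}\le160r\gamma^2\sum_{i>2r}\sigma_i(G).
\]
\end{theorem}

\begin{proof}
Suppose first that $p=m$. Then \eqref{eq:PR} gives $A-BD^{-1}C=-J_nA^\top J_n^{-1}$, so $\det G$ has $2n$ zeros in the open right half plane. Also $G^{-1}=J_mG^\sim J_m^{-1}$, so $\|G^{-1}\|_\infty=\gamma$. Since $\varepsilon\gamma<1$, the function $\det(G+t(\wt G-G))$ has no zeros on the extended imaginary axis for $0\le t\le1$. Hence $\det\wt G$ also has $2n$ zeros in the right half plane. This forces $r\ge n$, and we take $\wh G=G$.

Now let $p<m$. Choose a realization $(\wt A,\wt B,\wt C,D)$ of $\wt G$ with exactly $2r$ states and $\wt A$ Hurwitz. After a small perturbation that keeps $\|G-\wt G\|_\infty<\varepsilon$, we may assume that $(\wt A,\wt C)$ is observable and that $(\wt A,\wt B,\wt C)$ lies outside the exceptional set of Lemma~\ref{lem:gen}.

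\emph{Step 1: factorization.} Let $\mathcal S$ be the space of all functions $\wt C(sI-\wt A)^{-1}H$ with $H\in\R^{2r\times2p}$, equipped with the norm $\|\cdot\|_{\rm N}$. The defect
\[
 \Delta=\wt GJ_m\wt G^\sim-J_p=\wt GJ_m\wt G^\sim-GJ_mG^\sim
\]
satisfies $\|\Delta\|_\infty\le\varepsilon(2\gamma+\varepsilon)<\frac52\gamma\varepsilon$. By \eqref{eq:freq}, $[\Delta]_+$ belongs to $\mathcal S$ and so has degree at most $2r$. Therefore
\[
 d:=\|\Delta\|_{\rm N}<5r\gamma\varepsilon\le\tfrac18.
\]
By \eqref{eq:split}, the map $\Psi(\Omega)=[\Delta-\Omega J_p\Omega^\sim]_+J_p^{-1}$ sends $\mathcal S$ into itself. On the ball $\|\Omega\|_{\rm N}\le2d$, the estimates \eqref{eq:nuc} give
\[
 \|\Psi(\Omega)\|_{\rm N}\le d+8d^2\le2d,\qquad
 \|\Psi(\Omega)-\Psi(\Omega')\|_{\rm N}\le8d\,\|\Omega-\Omega'\|_{\rm N}.
\]
So $\Psi$ has a fixed point $\Omega=\wt C(sI-\wt A)^{-1}H$ in this ball, and
\begin{equation}\label{eq:Om}
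 \|\Omega\|_\infty\le4d<20r\gamma\varepsilon\le\tfrac12.
\end{equation}
The function $f=\Delta-\Omega J_p\Omega^\sim$ vanishes at infinity and satisfies $f^\sim=-f$. Thus $f=[f]_+-[f]_+^\sim=\Omega J_p+J_p\Omega^\sim$, which means
\[
 (I+\Omega)J_p(I+\Omega)^\sim=\wt GJ_m\wt G^\sim.
\]

\emph{Step 2: realizability.} The function $\wh G=(I+\Omega)^{-1}\wt G$ satisfies $\wh GJ_m\wh G^\sim=J_p$. It has the observable realization
\[
 (\wh A,\wh B,\wh C,D)=(\wt A-H\wt C,\ \wt B-HD,\ \wt C,\ D).
\]
Since $\det(sI-\wh A)=\det(sI-\wt A)\det(I+\Omega(s))$, the matrix $\wh A$ is Hurwitz by \eqref{eq:Om}. Let $\Theta$ be the unique solution of $\wh A\Theta+\Theta\wh A^\top+\wh BJ_m\wh B^\top=0$. It is skew-symmetric. For this realization, \eqref{eq:freq} gives $\Phi=\Phi^\sim$, and hence $\Phi=0$ because $\Phi$ is stable and strictly proper. Observability now yields the second identity in \eqref{eq:PR}. By Lemma~\ref{lem:gen}, $\Theta$ is invertible. After a change of coordinates we have a physically realizable system with $r$ modes.

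\emph{Step 3: the error.} From $G-\wh G=(I+\Omega)^{-1}(\Omega G+G-\wt G)$ we get
\begin{equation}\label{eq:step3}
 \|G-\wh G\|_\infty\le2(\varepsilon+\gamma\|\Omega\|_\infty).
\end{equation}
Together with \eqref{eq:Om}, this proves the first bound in \eqref{eq:same}.

For the second bound, the fixed point equation and \eqref{eq:nuc} give $\|\Omega\|_\infty\le\|[\Delta]_+\|_\infty+4d\|\Omega\|_\infty$. Hence $\|\Omega\|_\infty\le2\|[\Delta]_+\|_\infty$. With $E=\wt G-G$ we have $\Delta=GJ_mE^\sim+EJ_m\wt G^\sim$. Expressing the stable part of the second term through its antistable part, we obtain
\[
 [\Delta]_+=[GJ_mE^\sim]_++EJ_m\wt G^\sim+[\wt GJ_mE^\sim]_+^\sim.
\]
The function $\wt G$ has at most $2r$ nonzero singular values, and $\sigma_i(\wt G)\le\sigma_i(G)+\varepsilon$. So $\|\wt G\|_{\rm N}\le\nu+\frac1{20}$, and \eqref{eq:nuc} gives
\[
 \|[\Delta]_+\|_\infty\le2\nu\varepsilon+(\gamma+\varepsilon)\varepsilon+2\big(\nu+\tfrac1{20}\big)\varepsilon\le(4\nu+2\gamma)\varepsilon.
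\]
By \eqref{eq:step3}, the error is at most $(2+8\gamma^2+16\gamma\nu)\varepsilon\le10\gamma(\gamma+2\nu)\varepsilon$.

Finally, if $e_{2r}<1/(40r\gamma)$, let $\varepsilon$ decrease to $e_{2r}$ in \eqref{eq:same}. Otherwise $e_r^{\rm q}\le2\gamma\le80r\gamma^2e_{2r}$. The last inequality in the statement is \eqref{eq:bt}.
\end{proof}

Since $e_{2r}\le e_r^{\rm q}$, physical realizability does not affect exponential rates of approximation. Once $e_{2r}<1/(40r\gamma)$, it costs at most the factor $10\gamma(\gamma+2\nu)$, which depends on neither $r$ nor $n$.

\section{Examples}\label{sec:ex}

Both examples can be worked out exactly. The first relates Algorithm~\ref{alg} to the known method, and the second shows the limits of every method.

\subsection{Completely passive systems}

Let $A$ be Hurwitz and assume that
\[
 AJ_n=J_nA,\qquad BJ_m=J_nB,\qquad CJ_n=J_pC,\qquad DJ_m=J_pD.
\]
Then \eqref{eq:PR} becomes $A+A^\top+BB^\top=0$, $C^\top+BD^\top=0$ and $DD^\top=I$. Hence $P=I$, $L=0$ and $K=[\,G\ \ {-I}\,]/\sqrt2$. Moreover, $GV_m=V_pG_0$ for a complex transfer function $G_0$ with $n$ states, so that
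\[
 F=\tfrac1{\sqrt2}\begin{bmatrix}V_pG_0&-\overline V_p\end{bmatrix},\qquad
 \theta_i=\sigma_i(G_0)=\sigma_{2i}(G).
\]
Algorithm~\ref{alg} therefore performs balanced truncation of $G_0$, which is the reduction of \cite{Nur14} for this class. The first bound in \eqref{eq:err} then involves only singular values of $G$ beyond index $2r$. For quasi-balanceable systems, the $\mathcal H_\infty$ bound of \cite{Nur14} has a smaller constant than ours.

\subsection{A chain of cavities followed by a squeezer}

Let $m=p=1$, $\lambda>1$ and
\begin{equation}\label{eq:ex}
 G=\diag(\lambda\beta,\ \beta/\lambda),\qquad \beta(s)=\Big(\frac{s-1}{s+1}\Big)^n.
\end{equation}
The all-pass function $\beta$ has a real minimal realization $(A_0,b,-b^\top,1)$ with $A_0+A_0^\top+bb^\top=0$. The matrices $A=\diag(A_0,A_0)$, $B=\diag(b,b)$, $D=\diag(\lambda,1/\lambda)$ and $C=-DB^\top$ satisfy \eqref{eq:PR}. So $G$ is physically realizable with $n$ modes.

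Here $\gamma=\lambda$, $P=I$, $L=0$ and, with $\kappa=\sqrt{1+\lambda^2}$,
\[
 K=\frac1\kappa\begin{bmatrix}\lambda\beta&0&-1&0\\0&\beta&0&-\lambda\end{bmatrix}.
\]
The Hankel singular values of $G$ are $\lambda$ and $1/\lambda$. Those of $K$ are $\lambda/\kappa$ and $1/\kappa$. Each has multiplicity $n$.

\begin{proposition}\label{prop:low}
Let $(\wh A,\wh B,\wh C,\wh D)$ be any physically realizable system with $m=p=1$ and $r<n$ modes.
\begin{enumerate}
\item[(a)] If $\wh A$ is Hurwitz, then $\|G-\wh G\|_\infty\ge\lambda$.
\item[(b)] Let $\wh K$ be formed from this system by \eqref{eq:inj}, with any $\wh L$ for which $\wh A-\wh L\wh C$ is Hurwitz. Then $\|K-\Pi\wh K\|_\infty\ge\lambda/\kappa$ for every stable $\Pi$ with a stable inverse.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\wh D_{11}\ne0$. Let $\wh B_1$ be the first column of $\wh B$ and $\wh C_1$ the first row of $\wh C$, and put $A_{\rm z}=\wh A-\wh B_1\wh C_1/\wh D_{11}$. Then
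\begin{equation}\label{eq:zero}
 \wh G_{11}(s)\det(sI-\wh A)=\wh D_{11}\det(sI-A_{\rm z}).
\end{equation}
Apply Lemma~\ref{lem:inj} with the gain $L_0=[\,\wh B_1/\wh D_{11}\ \ 0\,]$. Both $L_0$ and $\wh B-L_0\wh D$ have two columns, one of which is zero. So the term $\cB\cJ\cB^\top$ in \eqref{eq:PRK} vanishes, and $A_{\rm z}J_r+J_rA_{\rm z}^\top=0$. Thus $A_{\rm z}$ is similar to $-A_{\rm z}^\top$ and has at most $r$ eigenvalues in the open right half plane.

If (a) fails, then $|\wh G_{11}-\lambda\beta|<\lambda=|\lambda\beta|$ on the extended imaginary axis. Hence $\wh D_{11}\ne0$, and by Rouch\'e's theorem $\wh G_{11}$ has $n$ zeros in the right half plane. This contradicts \eqref{eq:zero}.

For (b), let $K_a$ and $\wh K_a$ consist of the first and fourth columns of $K$ and $\wh K$. Then $K_a=(\lambda/\kappa)\diag(\beta,-1)$. If (b) fails, the homotopy argument from the proof of Theorem~\ref{thm:same} shows that $\det(\Pi\wh K_a)$ is nonzero at infinity and has $n$ zeros in the right half plane. The same then holds for $\det\wh K_a=-\wh G_{11}\det\wh M$. In particular, $\wh D_{11}\neq0$. By \eqref{eq:zero} and the determinant formula for $\wh M$, the function $\det\wh K_a$ is a constant multiple of $\det(sI-A_{\rm z})/\det(sI-\wh A+\wh L\wh C)$. This is again a contradiction.
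\end{proof}

Now fix $r\ge1$, take $n=r+1$, and let $\lambda\to\infty$. Then
\[
 \sum_{i>r+1}\sigma_i(K)=\frac n\kappa\to0,
\]
whereas the coprime factor error of every $r$-mode system is at least $\lambda/\kappa\to1$. So the sum in \eqref{eq:main1} cannot start at $r+2$, even with a constant that depends on $r$.

The unconstrained model $\diag(\lambda\beta,1/\lambda)$ has $n\le2r$ states and error $2/\lambda$. Also $\sum_{i>2r}\sigma_i(G)=2/\lambda$. Part (a) therefore gives
\[
 e_r^{\rm q}\ge\tfrac12\gamma^2e_{2r},\qquad
 e_r^{\rm q}\ge\tfrac12\gamma^2\sum_{i>2r}\sigma_i(G).
\]
So the factor $\gamma^2$ in the last assertion of Theorem~\ref{thm:same} has the optimal order. Already for two modes, no bound of the form $c\sum_{i>2r}\sigma_i(G)$ with an absolute constant $c$ is possible.

\section{Conclusion}

We have given a balancing method that preserves physical realizability and has an a priori error bound for every stabilizable and detectable linear quantum system. It rests on complex weights that place the commutation matrix inside the filter Gramian. The coprime factor bound has an absolute constant and an optimal starting index, and it carries over to coherent controllers in closed loop. For stable systems we have also bounded the $\mathcal H_\infty$ error, both by the Hankel singular values and by the best unconstrained error at the same state dimension.

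Two questions about the constants in \eqref{eq:main2} remain. We do not know whether the first estimate needs to depend on the gain at all, or whether the factor $r$ can be removed from the second. We have also not tested the methods numerically.

\appendix
\section{Invertibility of the reduced commutation matrix}\label{app}

A singular $\Theta$ in \eqref{eq:PR} would not describe a system of $r$ quantum modes. The following lemma shows that an arbitrarily small perturbation excludes this case in the proof of Theorem~\ref{thm:same}.

\begin{lemma}\label{lem:gen}
Let $p<m$ and $k=2r$, and fix $D$ with $DJ_mD^\top=J_p$. Call a real triple $(\wt A,\wt B,\wt C)$ with $k$ states \emph{exceptional} if, for some $H$, the system $(\wt A-H\wt C,\wt B-HD,\wt C,D)$ satisfies \eqref{eq:PR} with a singular skew-symmetric $\Theta$. The exceptional triples form a nowhere dense set.
\end{lemma}

\begin{proof}
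We count dimensions of semialgebraic sets, see \cite{BCR98}. Let $\mathcal Z_\ell$ be the set of solutions $(A,B,C,\Theta)$ of \eqref{eq:PR} with $k$ states, $\Theta$ skew-symmetric and $\dim\ker\Theta=\ell>0$. Since $k$ is even, $\ell\ge2$. Such matrices $\Theta$ form a set of dimension $q=\binom k2-\binom\ell2$. The matrix $C$ contributes $2pk$ dimensions.

For fixed $\Theta$ and $C$, the second identity in \eqref{eq:PR} confines $B$ to an affine space of dimension $2(m-p)k$. The first identity requires $\xi^\top BJ_mB^\top\eta=0$ for all $\xi,\eta\in\ker\Theta$. This polynomial condition is not satisfied on the whole affine space. Indeed, for independent $\xi,\eta\in\ker\Theta$, the vectors $B^\top\xi$ and $B^\top\eta$ can be prescribed freely in $\ker(DJ_m)$, which is a nonzero symplectic subspace. So $B$ contributes at most $2(m-p)k-1$ dimensions.

The image of $A\mapsto A\Theta+\Theta A^\top$ consists of the skew-symmetric forms that vanish on $\ker\Theta\times\ker\Theta$. It has dimension $q$, so $A$ contributes at most $k^2-q$ dimensions. Altogether,
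\[
 \dim\mathcal Z_\ell\le k^2+2mk-1.
\]
The exceptional set is the union over $\ell$ of the images of $\mathcal Z_\ell\times\R^{k\times2p}$ under
\[
 (A,B,C,\Theta,H)\mapsto(A+HC,\,B+HD,\,C).
\]
Its dimension is thus smaller than $k^2+2mk+2pk$, the dimension of the space of all triples. A semialgebraic set of smaller dimension is nowhere dense.
\end{proof}

\end{document}
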